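# The primary criterion holds for every pseudo-unitary fusion category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Liu, Palcoux and Wu proved that the Grothendieck ring of a unitary fusion category has completely positive comultiplication, and hence satisfies the primary $n$-criterion for all $n$. We remove the unitarity hypothesis: the same holds for every pseudo-unitary fusion category. In particular, a fusion ring of integer Frobenius–Perron dimension that fails the criterion has no complex categorification at all.

## 1. Introduction

All categories are over $\mathbb C$. Let $R$ be a fusion ring with basis $x_1=1,\dots,x_m$, fusion matrices $M_i$ and Frobenius–Perron dimensions $d_i=\|M_i\|$. The *primary $n$-criterion* is the inequality

$$\sum_{i=1}^m d_i^{\,2-n}M_i^{\otimes n}\ \ge\ 0. \tag{1}$$

### Previous results

Liu, Palcoux and Wu [LPW] proved that if $R$ has a **unitary** categorification, then (1) holds on product vectors. This is the Schur product criterion. Under the same hypothesis, Huang, Liu, Palcoux and Wu [HLPW] proved (1) in full. They also showed that, for each $n\ge3$, it is equivalent to complete positivity of $x_i\mapsto d_i^{-1}x_i\otimes x_i$. Lim [Lim] recently found a further inequality, again for unitary categorifications.

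Etingof, Nikshych and Ostrik [ENO21] expressed such sums, in any spherical fusion category, as pairings between morphisms in the Drinfeld center. They need unitarity to determine the sign.

A fusion category is *pseudo-unitary* if its global dimension equals its Frobenius–Perron dimension. Equivalently, it has a spherical structure with positive dimensions. This is automatic when the Frobenius–Perron dimension is an integer [ENO05, Props. 8.23, 8.24].

Weakly group-theoretical categories are unitarizable [GHR]. To my knowledge it is open whether all pseudo-unitary categories are, even for representations of semisimple Hopf algebras. So even the classification of integral categories in [ABDP] uses (1) only to exclude unitary categorifications.

### New results

**Theorem A.** *The Grothendieck ring of every pseudo-unitary fusion category satisfies (1) for all $n\ge1$.*

Consequently its comultiplication is completely positive. It also satisfies the Schur product criterion and the localized, reduced and twisted criteria for fusion rings in [HLPW], since these are formal consequences of (1).

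**Corollary B.** *Suppose $R$ fails (1) for some $n$.*

1. *If $\sum_i d_i^2\in\mathbb Z$, then $R$ is not the Grothendieck ring of any fusion category.*
2. *If $R\otimes\mathbb Q$ is a field, then $R$ is not the Grothendieck ring of any pivotal fusion category.*

We do not prove that pseudo-unitary categories are unitary. We construct a weaker structure on the center, in which the associator is unitary on a distinguished subobject. Write $B_n\supset P_n$ for the braid and pure braid groups.

**Definition.** A *partially unitary structure* on a braided fusion category with strict unit is a $C^*$-category structure satisfying $(f\otimes g)^*=f^*\otimes g^*$ and the following condition.

**(U)** Let $\alpha:(Z_1\otimes Z_2)\otimes Z_3\to Z_1\otimes(Z_2\otimes Z_3)$ be an associator, and let $P_3$ act on its source. If a morphism $f$ satisfies $\beta f=f$ for all $\beta\in[P_3,P_3]$, then $\alpha^*\alpha f=f$. If a morphism $g$ satisfies $g\beta=g$ for all such $\beta$, then $g\alpha^*\alpha=g$.

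**Theorem C.** *Every modular category with positive dimensions is braided equivalent to one with a partially unitary structure.*

**Theorem D.** *In a modular category with positive dimensions $d(\cdot)$ and a partially unitary structure, let $(A,m,\iota,\Delta,\epsilon)$ be a commutative Frobenius algebra with*
$$\dim\operatorname{Hom}(\mathbf 1,A)=1,\qquad m\Delta=1,\qquad \epsilon\iota=d(A).$$
*After transporting the Frobenius structure along a suitable automorphism of the object $A$, we have $\Delta=m^*$.*

### Inputs and credit

The only recent result used in the proofs is the following theorem, from a preprint of Godfard.

**Theorem ([Go, Theorem 1.1]).** *For simple objects $b,a_1,\dots,a_n$ of a braided fusion category, the representation of $P_n$ on $\operatorname{Hom}(b,a_1\otimes\cdots\otimes a_n)$ is semisimple.*

The idea of applying non-abelian Hodge theory to these representations on compactified moduli spaces is also taken from [Go]. Section 4 resembles Müger's modular closure construction [Mü1]. The Perron–Frobenius normalization in Section 5 is inspired by [CGGH], where the ambient category is unitary. The passage to the center follows [ENO21].

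Sections 2–4 prove Theorem C. They construct an involution first on braids, then on projections onto the unit object, and finally on all morphisms. Section 5 proves Theorem D, and Section 6 deduces Theorem A.

## 2. An involution on braids

In Sections 2–4, $\mathcal B$ is a strict modular category with positive dimensions, braiding $c$ and twist $\theta$. By Vafa's theorem [EGNO, §8.18], we can fix $r\ge1$ with $\theta^r=1$. Let $X$ be the direct sum of representatives of the simple objects. It is self-dual. Write $X^n=X^{\otimes n}$ and $\delta=d(X)$. We denote duals by $^\vee$ and reserve $^*$ for adjoints.

### 2.1 Harmonic metrics

Regard $B_n$ as the mapping class group of the $n$-punctured disc. It acts on the augmented Teichmüller space $\mathcal T_n$ of the sphere with $n+1$ punctures, and $\mathcal T_n/P_n=\overline M_{0,n+1}$. For $n\le2$, let $\mathcal T_n$ be a point. A complete bracketing $S$ of $n$ letters gives a point $z_S\in\mathcal T_n$, obtained by pinching the round circles that enclose the bracketed groups of punctures.

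There is a smooth proper Deligne–Mumford stack $\mathcal M_n(r)$ with coarse space $\overline M_{0,n+1}$ whose fundamental group is $P_n$ modulo the $r$-th powers of all Dehn twists [Go, §2.1]. Call a finite-dimensional representation $(\rho,V)$ of $P_n$ *admissible* if it is semisimple and factors through this quotient.

A Hermitian metric on the associated local system gives a $P_n$-equivariant family $(h_z)_{z\in\mathcal T_n}$ of inner products on $V$. It is *harmonic* if, in flat frames, it is a pluriharmonic map to $GL(V)/U(V)$. We use the following standard facts of Corlette and Simpson [Co], [Si1, §1].

* **(H1)** A local system has a harmonic metric if and only if it is semisimple.
* **(H2)** Suppose $V=\bigoplus V_i\otimes N_i$, where the $V_i$ are distinct irreducibles with harmonic metrics $h_i$. The harmonic metrics on $V$ are exactly the $\bigoplus h_i\otimes k_i$, with $k_i$ a constant inner product on $N_i$.
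* **(H3)** Harmonic metrics pull back to harmonic metrics under holomorphic maps.

For stacks, see [Si2, §9]. In our case the facts also follow from the case of projective manifolds by averaging. Indeed, twists along distinct disjoint curves form part of a basis of $H_1(P_n;\mathbb Z)$. Hence the isotropy groups of $\mathcal M_n(r)$ inject into the finite group $H_1(P_n;\mathbb Z/r)$, and the corresponding finite étale cover is a smooth projective variety.

For admissible $\rho$, define operators $\omega_\rho(z,z')$ by
$$h_{z'}(v,w)=h_z\big(v,\omega_\rho(z,z')w\big).$$
Since $\rho(\mathbb CP_n)=\bigoplus\operatorname{End}(V_i)\otimes1$, fact (H2) gives the following.

* **(H4)** The algebra $\rho(\mathbb CP_n)$ is closed under $h_z$-adjoints and contains $\omega_\rho(z,z')$. The action of $\omega_\rho(z,z')$ on an irreducible constituent depends only on that constituent. It is the identity on one-dimensional constituents.

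The last assertion holds because these characters have finite order, so a constant metric on them is harmonic.

We need two kinds of maps. *Insertion* places $l$ letters, as one bracketed group, in a fixed surrounding bracketing. *Cabling* replaces each of $l$ letters by a fixed bracketed group. Each gives a homomorphism $\gamma:P_l\to P_n$ and an equivariant map $j:\mathcal T_l\to\mathcal T_n$, which sends $z_S$ to the point of the resulting bracketing. For insertion, $\gamma$ and the equivariance extend to $B_l$.

These maps lift the algebraic gluing maps between the stacks [Go, §2.3]. By (H1) and (H3), $\rho\gamma$ is admissible and $z\mapsto h_{j(z)}$ is harmonic for it. Thus
$$\omega_\rho(jz,jz')=\omega_{\rho\gamma}(z,z'). \tag{2}$$

### 2.2 Words

A *word* $W$ is a completely bracketed product of $|W|$ copies of the letter $X$. The empty word $\emptyset$ is a strict unit for the product $WW'$. Let $\mathcal W$ be the braided monoidal category of words, with
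$$\mathcal W(W,W')=\mathcal B(X^{|W|},X^{|W'|}).$$
Its associators are identity morphisms of $\mathcal B$, regarded as morphisms between different words.

A *context* $\Gamma$ is a word with one hole. Filling the hole gives a functor $W\mapsto\Gamma[W]$, which acts on morphisms by $\Gamma[f]=1\otimes f\otimes1$.

Let $\mathcal A\subset\mathcal W$ be the subcategory with the same objects whose morphisms are linear combinations of braids. Thus $\mathcal A(W,W')=0$ when $|W|\ne|W'|$.

Let $\rho_n$ be the representation of $B_n$ on $V_n=\bigoplus_b\mathcal B(b,X^n)$, where $b$ runs over the simple objects. The full twist on $k$ strands acts by $\theta_{X^k}(\theta_X^{-1})^{\otimes k}$, whose $r$-th power is $1$. Together with Godfard's theorem, this shows that $\rho_n|_{P_n}$ is admissible.

Choose a harmonic metric on each summand of $V_n$, and sum its translates over $B_n/P_n$. By (H2) and (H3), this gives a $B_n$-equivariant harmonic metric $h$ for which the summands are orthogonal.

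For $f\in\mathcal A(W,W')$, let $f^*$ be the adjoint of $f:(V_n,h_{z_W})\to(V_n,h_{z_{W'}})$. For a braid $\beta:W\to W'$, equivariance gives
$$\beta^*=\omega_{\rho_n}(z_W,\beta^{-1}z_{W'})\,\beta^{-1}. \tag{3}$$
By (H4) this lies in $\mathcal A(W',W)$. So $\mathcal A$ is a $C^*$-category.

**Proposition 2.1.**

1. *In $\mathcal A$ we have $(f\otimes g)^*=f^*\otimes g^*$, and the braidings $c_{W,W'}$ are unitary.*
2. *If $W$ is a bracketed product of nonempty words $W_1,\dots,W_l$, then the cabled action of $\mathbb CP_l$ has as its image a $*$-subalgebra of $\mathcal A(W,W)$.*
3. *Condition (U) holds for triples of words and all morphisms $f,g$ of $\mathcal W$.*

*Proof.* (1) Let $\Gamma$ be a context with $k$ letters. As a module over $\operatorname{End}(X^n)$ acting in the hole, $V_{n+k}$ is a direct sum of summands of $V_n$. So (2) and (H4) give
$$\omega_{\rho_{n+k}}(jz,jz')=\Gamma[\omega_{\rho_n}(z,z')].$$
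Formula (3) now gives $\Gamma[\beta]^*=\Gamma[\beta^*]$, which proves the first assertion. The braid $c_{W,W'}$ carries $z_{WW'}$ to $z_{W'W}$, so it is unitary by (3).

(2) Apply (H4) to the pulled-back metric for $\rho_n\gamma$.

(3) If one of the words is empty, then $\alpha$ is an identity. Otherwise (2) and (3) give
$$\alpha^*\alpha=\omega_{\rho_n\gamma}\big(z_{(\bullet\bullet)\bullet},z_{\bullet(\bullet\bullet)}\big),$$
where $\gamma:P_3\to P_n$ is the cabling. In a semisimple representation of $P_3$, both the invariants and the coinvariants of $[P_3,P_3]$ are the sum of the one-dimensional constituents. Apply (H4). ∎

## 3. Adjoining the projections onto the unit

Let $p_W\in\mathcal W(W,W)$ be the isotypic idempotent whose image is the largest multiple of $\mathbf 1$ in $X^{|W|}$. It need not be a combination of braids. We approximate it by braids in rank, after adding many auxiliary strands.

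Put
$$\operatorname{rk}f=d(\operatorname{im}f)=\sum_b d(b)\operatorname{rank}\mathcal B(b,f).$$
This function is subadditive and does not increase under composition. It vanishes only at $0$, and $\operatorname{rk}(f\otimes1_Y)=d(Y)\operatorname{rk}f$. Adjoints in $\mathcal A$ are Hilbert space adjoints on each $\mathcal B(b,X^n)$, so
$$\operatorname{rk}x^*=\operatorname{rk}x=\operatorname{rk}x^*x\qquad(x\in\mathcal A). \tag{4}$$

Fix words $Y_k$ of length $k$. For sequences of morphisms, write $x_k\approx y_k$ if $\operatorname{rk}(x_k-y_k)=o(\delta^k)$.

For $|W|=|W'|$, let $\mathcal D(W,W')$ consist of those $f\in\mathcal W(W,W')$ for which some $g\in\mathcal W(W',W)$ has the following property. For every context $\Gamma$ there are $x_k\in\mathcal A(\Gamma[W]Y_k,\Gamma[W']Y_k)$ with
$$x_k\approx\Gamma[f]\otimes1_{Y_k},\qquad x_k^*\approx\Gamma[g]\otimes1_{Y_k}.$$
For unequal lengths put $\mathcal D(W,W')=0$.

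**Lemma 3.1.** *The morphism $g$ is determined by $f$. With $f^*=g$, the category $\mathcal D$ is a $C^*$-category. It is closed under $\otimes$, satisfies $(f\otimes f')^*=f^*\otimes f'^*$, and contains $\mathcal A$ with its given involution.*

*Proof.* Suppose $(g,x_k)$ and $(g',x_k')$ both work for the trivial context. Then $x_k\approx x_k'$, so $x_k^*\approx x_k'^*$ by (4). Thus $\delta^k\operatorname{rk}(g-g')=o(\delta^k)$, and $g=g'$.

The relation $\approx$ respects linear combinations and composition, so $\mathcal D$ is a $*$-category. The statements about $\otimes$ hold because contexts can be nested. For $f\in\mathcal A$, take $x_k=\Gamma[f]\otimes1$ and use Proposition 2.1(1).

If $f^*f=0$, then $x_k^*x_k\approx0$. By (4), $x_k\approx0$, so $f=0$. The same argument applies to matrices of morphisms between words of a given length. Finally, a finite-dimensional complex $*$-algebra in which $f^*f=0$ implies $f=0$ is a $C^*$-algebra. ∎

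For a simple object $e$, let $K_j\subset e\otimes X^j$ be the largest subobject fixed by the pure braids
$$(c_{e,X^{i-1}}^{-1}\otimes1)\,(1_{X^{i-1}}\otimes c_{X,e}c_{e,X}\otimes1)\,(c_{e,X^{i-1}}\otimes1),\qquad 1\le i\le j.$$
The $i$-th of these moves $e$ once around the $i$-th copy of $X$.

**Lemma 3.2.** *If $e\not\cong\mathbf 1$, then $d(K_j)\le d(e)(\delta-\delta^{-1})^j$.*

*Proof.* The partial trace over $X$ of $1-c_{X,e}c_{e,X}$ is the scalar
$$\kappa=\sum_{a\text{ simple}}\big(d(a)-S_{ea}/d(e)\big),\qquad S_{ea}=\operatorname{Tr}(c_{a,e}c_{e,a}).$$
The map $a\mapsto S_{ea}/d(e)$ is a character of the Grothendieck ring, so its absolute value is at most $d(a)$. It differs from $d$ because $S$ is invertible. Hence $\operatorname{Re}\kappa>0$.

Let $v:K_{j-1}\to X^{j-1}\otimes e$ be the inclusion followed by $c_{e,X^{j-1}}$. Then $K_j$ is the kernel of
$$\phi=\big(1\otimes(1-c_{X,e}c_{e,X})\big)(v\otimes1_X):\ K_{j-1}\otimes X\to X^{j-1}\otimes e\otimes X.$$
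The partial trace of $\phi$ over $X$ equals $\kappa v$, and it factors through $\phi\otimes1_{X^\vee}$. Since $v$ is a monomorphism, $d(K_{j-1})\le\delta\operatorname{rk}\phi$. Therefore
$$d(K_j)=\delta\,d(K_{j-1})-\operatorname{rk}\phi\le(\delta-\delta^{-1})\,d(K_{j-1}).$$
Since $K_0=e$, the lemma follows. ∎

**Proposition 3.3.** *We have $p_W\in\mathcal D$ and $p_W^*=p_W$.*

*Proof.* We may assume $W\ne\emptyset$. Fix a context $\Gamma$, with $s$ letters to the left of the hole and $t$ to the right. Regard $\Gamma[W]Y_k$ as a product of $l=s+1+t+k$ words, one of which is $W$ while the others are single letters. Let $N\trianglelefteq P_l$ be the kernel of forgetting the strand that carries $W$.

By Proposition 2.1(2), the image of $\mathbb CP_l$ is a finite-dimensional $C^*$-algebra. Let $1-x_k$ be the unit of its ideal generated by the $\nu-1$ with $\nu\in N$. Then $x_k$ is a central idempotent, so $x_k^*=x_k$. Since $N$ is normal, the image of $x_k$ is the subobject fixed by $N$.

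Put $q=\Gamma[p_W]\otimes1$. By naturality of the braiding, $q$ commutes with $P_l$ and its image is fixed by $N$. So $x_k-q$ is an idempotent. Its image is contained in $\bigoplus_e X^s\otimes K_{t+k}$, with one term for each nontrivial simple summand $e$ in a decomposition of $X^{|W|}$. Lemma 3.2 gives $x_k\approx q$, and hence also $x_k^*\approx q$. ∎

If we cut one factor of $(W_1W_2)W_3$ by $p_{W_i}$, then $P_3$ acts on the result through the abelian group $P_2$. By Proposition 2.1(3), the associator restricts to a unitary on this subobject.

For a context $\Gamma$ and a word $Q$, let $u:\Gamma[Q]\to\Gamma[\emptyset]Q$ be the isomorphism in $\mathcal A$ that moves $Q$ to the right end by repeating the moves
$$Z(Z'Q)\to(ZZ')Q,\qquad (Z'Q)Z\to Z'(QZ)\to Z'(ZQ)\to(Z'Z)Q.$$
Each arrow is a braiding, or an associator or inverse associator with $Q$ as one argument. Hence
$$u^*u\,\Gamma[p_Q]=\Gamma[p_Q]. \tag{5}$$

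## 4. Extending the involution to all morphisms

We use two classical theorems.

* **Doplicher–Roberts** ([DR]; see also [Mü2]). Consider a rigid symmetric $C^*$-tensor category with direct sums, subobjects and simple unit. If the dimensions defined by its symmetry are positive, it has a symmetric $*$-preserving fiber functor to Hilbert spaces with unitary tensor structure.
* **Uniqueness of fiber functors** [DM, Theorem 3.2]. The tensor isomorphisms between two symmetric fiber functors are represented by a nonzero commutative algebra. For a semisimple category with countably many simple objects this algebra has countable dimension. It then has a $\mathbb C$-point, so the functors are isomorphic.

**Lemma 4.1.** *Let $\mathcal E$ be a symmetric monoidal $C^*$-category with unitary structure maps and countably many isomorphism classes, in which projections split. Let $\Phi$ be a faithful linear symmetric monoidal functor from $\mathcal E$ to finite-dimensional vector spaces. Then there are inner products on the spaces $\Phi(Q)$ making $\Phi$ a $*$-functor with unitary tensor structure.*

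*Proof.* First suppose $\mathcal E$ is rigid, and complete it under direct sums and projections. The dimensions defined by the symmetry equal $\dim\Phi(Q)$, so the Doplicher–Roberts theorem applies. Its fiber functor is isomorphic to $\Phi$. Transport the inner products along this isomorphism.

In general we embed $\mathcal E$ in a rigid category. Call an object $L$ a *line* if $\dim\Phi(L)=1$. Let $\mathcal E'$ have as objects the pairs $(Q,L)$ with $L$ a line, tensored componentwise. Put $\Phi'(Q,L)=\Phi(Q)\otimes\Phi(L)^\vee$. For each line $K$ there is a canonical identification
$$\operatorname{Hom}\big(\Phi'(Q,L),\Phi'(Q',L')\big)=\operatorname{Hom}\big(\Phi(Q\otimes L'\otimes K),\Phi(Q'\otimes L\otimes K)\big).$$
Define the morphisms of $\mathcal E'$ to be the linear maps that correspond, for some $K$, to $\Phi(t)$ with $t$ a morphism of $\mathcal E$. For given $K$, the representative $t$ is unique. Define the adjoint to be the morphism represented by $t^*$.

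Enlarging $K$ replaces $t$ by $t\otimes1$, and permuting factors conjugates $t$ by unitaries. So the adjoint is well defined. Composition and tensor product are represented by the same operations on representatives, with identities of lines and unitary symmetries inserted. They are therefore compatible with adjoints.

Morphisms among finitely many objects $(Q_i,L_i)$ are represented simultaneously on the objects $Q_i\otimes\bigotimes_{j\ne i}L_j\otimes K$, for a single $K$. Thus $\mathcal E'$ is a symmetric monoidal $C^*$-category with unitary structure maps. It contains $\mathcal E$, and $\Phi'$ is a faithful extension of $\Phi$.

In $\mathcal E'$ every line of $\mathcal E$ is invertible. If $n=\dim\Phi(Q)\ge1$, then $\Lambda^nQ$ is a line. The canonical maps
$$\Lambda^nQ\to Q\otimes\Lambda^{n-1}Q,\qquad \Lambda^{n-1}Q\otimes Q\to\Lambda^nQ$$
exhibit $(\Lambda^{n-1}Q,\Lambda^nQ)$ as a dual of $Q$, after rescaling one of them. Indeed, the zigzag identities can be checked in vector spaces. So $\mathcal E'$ is rigid and the first case applies. ∎

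**Proof of Theorem C.** Let $\mathcal E$ have as objects the pairs $(W,q)$, where $q\le p_W$ is a projection in $\mathcal D(W,W)$. Its morphism spaces are $q'\mathcal D(W,W')q$. By Section 3 its associators and braidings are unitary. The images of the projections $q$ are multiples of $\mathbf 1$. Hence $\mathcal E$ is symmetric, and $\Phi(W,q)=q\,\mathcal W(\emptyset,W)$ is a faithful symmetric monoidal functor.

Lemma 4.1 gives inner products on the spaces $\mathcal H(W)=\mathcal W(\emptyset,W)=\Phi(W,p_W)$ with two properties.

* **(a)** For $f\in\mathcal D$, the morphisms $f$ and $f^*$ act on these spaces as mutually adjoint operators.
* **(b)** The map $\mathcal H(Z)\otimes\mathcal H(Q)\to\mathcal H(ZQ)$ is an isometry with image $(1\otimes p_Q)\mathcal H(ZQ)$.

Call $f\in\mathcal W(W,W')$ *adjointable* if there is $g\in\mathcal W(W',W)$ such that, for every context $\Gamma$, the operator $\Gamma[g]$ is the adjoint of
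$$\Gamma[f]:\mathcal H(\Gamma[W])\to\mathcal H(\Gamma[W']).$$
The functor $W\mapsto\mathcal H(WX)$ is faithful, because $X$ contains every simple object. So $g$ is unique, and we denote it by $f^*$. The adjointable morphisms form a $C^*$-category that is closed under $\otimes$ and satisfies $(f\otimes f')^*=f^*\otimes f'^*$. By (a), it contains $\mathcal D$ with its given involution. We show that it is all of $\mathcal W$.

For $\xi\in\mathcal H(Q)$, let $\xi^*:Q\to\emptyset$ be the morphism with $\xi^*\zeta=\langle\xi,\zeta\rangle$. Every morphism $Q\to\emptyset$ has this form. For $v\in\mathcal H(Z)$ and $w\in\mathcal H(ZQ)$ we have
$$\langle v,(1\otimes\xi^*)w\rangle=\langle v\otimes\xi,w\rangle.$$
Indeed, neither side changes when $w$ is replaced by $(1\otimes p_Q)w$, and then (b) applies.

For a general context, take $u$ as in (5). Naturality gives $u\,\Gamma[\xi]=1\otimes\xi$ and $\Gamma[\xi^*]=(1\otimes\xi^*)u$. Therefore
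$$\langle v,\Gamma[\xi^*]w\rangle=\langle v\otimes\xi,uw\rangle=\langle u^*u\,\Gamma[\xi]v,w\rangle=\langle\Gamma[\xi]v,w\rangle.$$
So all morphisms from or to $\emptyset$ are adjointable.

Since $X^{|W|}$ is self-dual, every $f:W\to W'$ can be written as $(1\otimes\eta)\,\alpha\,(\xi\otimes1)$, with $\xi:\emptyset\to W'W$ and $\eta:WW\to\emptyset$. Thus $f$ is adjointable.

Finally, complete $\mathcal W$ under orthogonal direct sums and projections. The result is braided equivalent to $\mathcal B$. Condition (U) holds for words by Proposition 2.1(3). It passes to sums and summands by naturality of associators and pure braids. ∎

## 5. Proof of Theorem D

Put $E=\operatorname{End}(A)$ and $D=d(A)$. The spaces $\operatorname{Hom}(\mathbf 1,A)$ and $\operatorname{Hom}(A,\mathbf 1)$ are one-dimensional, so
$$(ts)(t's')=(ts')(t's)\qquad(s,s':\mathbf 1\to A,\quad t,t':A\to\mathbf 1). \tag{6}$$

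### Three convolutions

The morphism $f=m(m\otimes1)=m(1\otimes m)\alpha$ is braid invariant. By (U), $f\alpha^*\alpha=f$. Taking adjoints gives
$$\alpha^*\alpha(m^*\otimes1)m^*=f^*=\alpha^*(1\otimes m^*)m^*.$$
Cancelling $\alpha^*$ shows that $(m^*,\iota^*)$ is a coalgebra structure on $A$.

The coproduct $\Delta$ is the transpose of $m$ under the Frobenius pairing, so it is cocommutative. Applying (U) to $g=(\Delta\otimes1)\Delta$ gives
$$\Delta^*(1\otimes\Delta^*)\alpha=g^*\alpha^*\alpha=g^*=\Delta^*(\Delta^*\otimes1).$$
So $(\Delta^*,\epsilon^*)$ is an algebra structure on $A$. We obtain three associative unital products on $E$:
$$x\star y=m(x\otimes y)\Delta,\qquad x\star_1y=m(x\otimes y)m^*,\qquad x\star_2y=\Delta^*(x\otimes y)\Delta.$$
The last two preserve positivity. Throughout, $1$ denotes $\mathrm{id}_A$.

By the Frobenius relation, $1\star x$ is an endomorphism of the left $A$-module $A$. It is therefore a scalar $\lambda(x)$. Associativity gives $\lambda(x\star y)=\lambda(x)\lambda(y)$.

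**Lemma 5.1.** *For $i=1,2$ there are a positive invertible $k_i\in E$ and a faithful positive functional $\lambda_i$ such that*
$$k_i\star_ix=\lambda_i(x)k_i,\qquad\lambda_i(k_i)=1,\qquad\lambda_i(x\star_iy)=\lambda_i(x)\lambda_i(y).$$

*Proof.* Let $(\mu,\upsilon)$ be $(m,\iota)$ for $i=1$ and $(\Delta^*,\epsilon^*)$ for $i=2$. The unit of $\star_i$ is $\upsilon\upsilon^*$, which spans a one-dimensional block of $E$. Put
$$T(x)=1\star_ix=\mu(1\otimes x)\mu^*.$$

Let $x\ge0$ be nonzero. Nondegeneracy of $\epsilon m$ (for $i=1$) or of $\Delta\iota$ (for $i=2$) gives $\upsilon^*\mu(1\otimes x^{1/2})\ne0$. Hence $T(x)\ge a\,\upsilon\upsilon^*$ for some $a>0$, and so $T^2(x)\ge a1$.

Thus $T$ is a primitive positive map. Let $\varrho$ be its spectral radius. By the Perron–Frobenius theorem [EH], $\varrho^{-n}T^n$ converges to a rank-one idempotent $x\mapsto\lambda_i(x)k_i$, with $k_i$ positive invertible and $\lambda_i$ faithful positive. In particular $\lambda_i(k_i)=1$.

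Normalize so that $\lambda_i(\upsilon\upsilon^*)=1$. Passing to the limit in $T^n(x)=T^n(\upsilon\upsilon^*)\star_ix$ gives the first identity. The third follows from associativity. ∎

### A bound from positivity of dimensions

The next lemma is the essential use of pseudo-unitarity.

**Lemma 5.2.** *Let $(m',\iota')$ be an algebra structure and $(\Delta',\epsilon')$ a coalgebra structure on the object $A$. If $m'\Delta'=1$, then $0<\epsilon'\iota'\le D$.*

*Proof.* No adjoints occur here, so we suppress associators. Put $P=(m'\otimes1)(1\otimes\Delta')$. Associativity, coassociativity and $m'\Delta'=1$ give $P^2=P$ and $m'P=m'$. Thus $A$ is a quotient of $\operatorname{im}P$. Since dimensions are positive,
$$\operatorname{Tr}P=d(\operatorname{im}P)\ge D.$$

Let $t:A\to\mathbf 1$ be the left partial trace of $m'$, and let $s:\mathbf 1\to A$ be the right partial trace of $\Delta'$. By sphericality, $\operatorname{Tr}P=ts$. The unit and counit axioms give $t\iota'=D=\epsilon's$. So (6) yields $(\operatorname{Tr}P)(\epsilon'\iota')=D^2$, and the claim follows. ∎

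Transport the Frobenius structure along $k_1^{-1/2}$. This replaces $m$ by $k_1^{-1/2}m(k_1^{1/2}\otimes k_1^{1/2})$. Since $k_1\star_1k_1=k_1$, the new multiplication satisfies $mm^*=1$. From now on all notation refers to the new structure. In particular $1\star_11=1$, so $k_1=1$.

Apply Lemma 5.2 to $(m,\iota)$ and $(m^*,\iota^*)$. This gives $\iota^*\iota\le D$. Apply it also to the algebra
$$\big(k_2^{-1}\Delta^*(k_2\otimes k_2),\ k_2^{-1}\epsilon^*\big)$$
and the coalgebra $(\Delta,\epsilon)$. The hypothesis holds because $k_2\star_2k_2=k_2$, and we get $\epsilon k_2^{-1}\epsilon^*\le D$. By (6),
$$(\iota^*\iota)(\epsilon\epsilon^*)=D^2=(\epsilon k_2^{-1}\epsilon^*)(\iota^*k_2\iota).$$
Hence
$$\epsilon\epsilon^*\ge D,\qquad \iota^*k_2\iota\ge D. \tag{7}$$

### A Cauchy–Schwarz inequality

We claim that for all $a,b\in E$,
$$|\lambda(ab)|^2\le\lambda_1(aa^*)\,\lambda_2(b^*b). \tag{8}$$
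Let $m_n$ and $\Delta_n$ be the $n$-fold product and coproduct, both bracketed from the left. Then $(ab)^{\star n}=(m_na^{\otimes n})(b^{\otimes n}\Delta_n)$, and no associators occur in this formula. The $C^*$-identity gives
$$\|(ab)^{\star n}\|^2\le\|(aa^*)^{\star_1n}\|\,\|(b^*b)^{\star_2n}\|.$$
The functional $\lambda$ is bounded, and each faithful $\lambda_i$ dominates a positive multiple of the norm on positive elements. Therefore
$$|\lambda(ab)|^{2n}\le C\,\lambda_1(aa^*)^n\lambda_2(b^*b)^n$$
with $C$ independent of $n$. Taking $n$-th roots and letting $n\to\infty$ proves (8).

### Conclusion

Let $\eta:\mathbf 1\to A\otimes A$. By nondegeneracy, there are $a,b\in E$ with $\eta^*=\epsilon m(1\otimes a)$ and $\eta=(1\otimes b)\Delta\iota$. Lemma 5.1 and (7) give
$$\begin{aligned}
\eta^*\eta&=\epsilon(1\star ab)\iota=D\,\lambda(ab),\\
\eta^*\eta&=\epsilon(1\star_1aa^*)\epsilon^*\ge D\,\lambda_1(aa^*),\\
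\eta^*(k_2\otimes1)\eta&=\iota^*(k_2\star_2b^*b)\iota\ge D\,\lambda_2(b^*b).
\end{aligned}$$
By (8), $\eta^*\eta\le\eta^*(k_2\otimes1)\eta$. The map $x\mapsto x\otimes1$ is a faithful $*$-representation of $E$ on $\operatorname{Hom}(\mathbf 1,A\otimes A)$, so $k_2\ge1$. Hence $\lambda_2(1)\le\lambda_2(k_2)=1$.

Put $y=\Delta-m^*$. From $m\Delta=mm^*=1$ we obtain
$$y^*y=\Delta^*\Delta-1=(1\star_21)-1.$$
Therefore $\lambda_2(y^*y)=\lambda_2(1)^2-\lambda_2(1)\le0$. Since $\lambda_2$ is faithful, $y=0$. ∎

## 6. Proof of Theorem A

Let $\mathcal C$ be pseudo-unitary, with its positive spherical structure and simple objects $x_i$. Write $x_{\bar\imath}=x_i^\vee$. The center $Z(\mathcal C)$ is modular with positive dimensions [EGNO, §8.20]. We write half-braidings as $\sigma_Y:Z\otimes Y\to Y\otimes Z$.

Let $A\in Z(\mathcal C)$ be the image of $\mathbf 1$ under the right adjoint of the forgetful functor. We recall its standard description; see [Sh, §3]. It is a commutative algebra, and its underlying algebra in $\mathcal C$ is $\prod_i x_i\otimes x_i^\vee$, with projections $\pi_i$. Composition with $\pi_1$ is a bijection
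$$\operatorname{Hom}_{Z(\mathcal C)}(Z,A)\to\operatorname{Hom}_{\mathcal C}(Z,\mathbf 1).$$
Its inverse $g\mapsto\hat g$ is given by
$$\pi_i\hat g=(1\otimes g\otimes1)(\sigma_{x_i}\otimes1)(1\otimes\operatorname{coev}_{x_i}).$$
In particular, $\dim\operatorname{Hom}_{Z(\mathcal C)}(\mathbf 1,A)=1$.

**Composition.** Let $\chi_i:A\to\mathbf 1$ be $\pi_i$ followed by the pivotal evaluation. The elements $e_i=\hat\chi_i$ form a basis of $E=\operatorname{End}_{Z(\mathcal C)}(A)$, with $e_1=1$.

Let $L_Yg$ be the partial trace over $Y$ of $(1_Y\otimes g)\sigma_Y$. The formula for $\hat g$ gives $e_i\hat g=\widehat{L_{x_i}g}$. The operator $L_Y$ is additive in $Y$, and the half-braiding axiom gives $L_YL_{Y'}=L_{Y\otimes Y'}$. Thus $x_i\mapsto e_i$ is an algebra isomorphism $R\otimes\mathbb C\to E$, as in [Sh].

**Convolution.** Let $\epsilon:A\to\mathbf 1$ be the right partial trace of $m$. It is a morphism of $Z(\mathcal C)$, and computing in $\mathcal C$ gives $\epsilon=\sum_i d_i\chi_i$. The pairing $\epsilon m$ is nondegenerate on each factor, so $A$ is a Frobenius algebra in $Z(\mathcal C)$.

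On $x_i\otimes x_i^\vee$, its coproduct is $d_i^{-1}$ times the insertion of the pivotal coevaluation $\mathbf 1\to x_i^\vee\otimes x_i$. It follows that
$$m\Delta=1,\qquad \epsilon\iota=\sum_i d_i^2=d(A),\qquad(\chi_i\otimes\chi_j)\Delta=\delta_{ij}d_i^{-1}\chi_i.$$
Since $\pi_1m=\pi_1\otimes\pi_1$, the last identity says that
$$e_i\star e_j=\delta_{ij}d_i^{-1}e_i. \tag{9}$$

**The involution.** By Theorems C and D, after an equivalence and a transport of structure, we may assume that $\Delta=m^*$. Then $E$ is a $C^*$-algebra and $(x\star y)^*=x^*\star y^*$. So the involution permutes the minimal idempotents $d_ie_i$ of $(E,\star)$.

Let $\tau(x)$ be the coefficient of $e_1$ in $x$. By (9),
$$\tau(aa^*)\,1=1\star aa^*=m(1\otimes a)\big(m(1\otimes a)\big)^*.$$
By the unit axiom, $m(1\otimes a)\ne0$ whenever $a\neq0$. So $\tau$ is a faithful positive trace. If $(d_ie_i)^*=d_je_j$, then $\tau(e_ie_j)>0$, which forces $j=\bar\imath$. Hence $e_i^*=e_{\bar\imath}$, and the involution is the usual one of the fusion algebra.

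**Positivity.** With $A^{\otimes n}$ bracketed from the left, the natural map $E^{\otimes n}\to\operatorname{End}(A^{\otimes n})$ is a $*$-homomorphism. So the $n$-fold convolution $y\mapsto m_n\,y\,m_n^*$ is a completely positive map $E^{\otimes n}\to E$.

Compose it with the $*$-character $e_i\mapsto d_i$ to obtain a positive functional $\psi$. By (9), $\psi(e_i^{\otimes n})=d_i^{2-n}$, and $\psi$ vanishes on all other basis tensors. Therefore
$$\psi(y)=\tau^{\otimes n}(T_ny),\qquad T_n=\sum_i d_i^{2-n}e_i^{\otimes n}.$$
Since $\tau^{\otimes n}$ is a faithful positive trace, $T_n\ge0$. Applying the regular $*$-representation in each factor gives (1). ∎

## 7. Consequences

**Proof of Corollary B.** In case 1, every categorification is pseudo-unitary by [ENO05, Prop. 8.24].

In case 2, the pivotal dimension and the Frobenius–Perron dimension are two embeddings of the number field $R\otimes\mathbb Q$ into $\mathbb C$. Some automorphism of $\mathbb C$ carries the first to the second. The corresponding Galois conjugate category is a pseudo-unitary categorification of $R$.

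Both cases contradict Theorem A. ∎

**Hopf algebras.** The character ring of every finite-dimensional semisimple complex Hopf or quasi-Hopf algebra satisfies (1). No Kac algebra structure is needed.

**Computed exclusions.** In [HLPW], 19738 of 28451 tested fusion rings are reported to fail the primary 3-criterion. None of these has a pseudo-unitary categorification.

For an example that can be checked by hand, take their integral ring $\mathcal K_7$, with dimensions $1,5,5,5,6,7,7$. For $v=(x_6-x_7)/\sqrt2$, the numbers $\langle v,M_iv\rangle$ are $1,0,0,0,1,-\tfrac52,\tfrac32$. Evaluating (1) on $v^{\otimes3}$ gives
$$1+\tfrac16-\tfrac{125}{56}+\tfrac{27}{56}=-\tfrac7{12}<0.$$
This calculation now rules out every complex categorification of $\mathcal K_7$.

**Simple integral categories.** The following consequences rely on the computer enumerations reported in [ABDP, §1.5], which I have not rerun.

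* Of their two exotic simple rings of type $[1,9,10,11,21,24]$, one fails the primary 3-criterion and is excluded there from unitary categorification. By Corollary B it has no complex categorification.
* Consider their exotic simple integral candidates in which each $d_i$ divides $\sum_j d_j^2$, in rank 7 up to dimension $10^5$ and in rank 8 up to dimension $20000$. In each rank only one satisfies the primary 3-criterion, and both of these were excluded in [LPR]. That settled these ranges for unitary categories. Corollary B settles them for all complex fusion categories.

**Limits of the result.** One cannot replace $d_i$ in (1) by arbitrary spherical dimensions. The Yang–Lee category has dimensions $1$ and $-\varphi^{-1}$, where $\varphi$ is the golden ratio. With these weights, the sum for $n=3$ has the eigenvalue $1-\varphi^4<0$. I do not know whether (1), with Frobenius–Perron dimensions, holds for every fusion category.
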